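\documentclass[12pt]{amsart}
\usepackage[margin=1.20in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pbt}{p_{\mathrm{BT}}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Boundary Traces for Fast Diffusion]{\textbf{Boundary Traces and Classification of Nonnegative Solutions for Fast Diffusion Equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all nonnegative distributional solutions of $\partial_tu^p=\Delta u$, $p>1$, in a cylinder over a smooth bounded domain, with no condition on the parabolic boundary. They are parametrized by an initial measure and a nondecreasing family of solutions of $\Delta V=V^p$. Each of them is an increasing limit of solutions with finite measure data.

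The parametrization reduces to two Radon measures and a blow-up time at each boundary point exactly when $p$ is below the Brezis--Turner exponent.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq2$, $p\in(1,\infty)$, $T\in(0,\infty)$ and a smooth bounded domain $\Omega\subset\R^n$. We write $p'=p/(p-1)$, $d(x)=\operatorname{dist}(x,\partial\Omega)$, $Q=\Omega\times(0,T)$ and $\Sigma=\partial\Omega\times[0,T)$. All measures are nonnegative. We study the fast diffusion equation
\begin{equation}\tag{\textbf{FDE}}\label{eq:FDE}
\partial_tu^p=\Delta u\quad\text{in }Q,
\end{equation}
with no initial or boundary condition. A \emph{solution} is a function $0\leq u\in L^p_{\loc}(Q)$ that satisfies \eqref{eq:FDE} in distributions. General references are Daskalopoulos--Kenig \cite{DK07}, V\'azquez \cite{V07} and Bonforte--Figalli \cite{BF24}.

Let $(\lambda_1,\Phi_1)$ be the first Dirichlet eigenpair of $-\Delta$ in $\Omega$, with $\Phi_1>0$, and set $L^q_{\Phi_1}=L^q(\Omega,\Phi_1\ud x)$. The Green and Poisson operators of $\Omega$ are denoted by $G$ and $P$.

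Our problem is to list all solutions in terms of their boundary data. For the heat equation this goes back to Widder \cite{W44}, and Kemper \cite{K72} represented nonnegative temperatures in a cylinder by measures on the parabolic boundary. For the porous medium equation with zero lateral values, Dahlberg--Kenig \cite{DaK88} showed that all solutions but one correspond to pairs of measures, $\mu$ on $\Omega$ and $\sigma$ on $\partial\Omega$, with
\begin{equation}\label{eq:DK}
\int_\Omega\Phi_1\ud\mu+\sigma(\partial\Omega)<\infty .
\end{equation}
For fast diffusion in $\R^n$, initial traces were studied by Brezis--Friedman \cite{BrF83}, Herrero--Pierre \cite{HP85} and Dahlberg--Kenig \cite{DaK88b}. Pierre \cite{P87} characterized them by a capacity, and Chasseigne--V\'azquez \cite{CV02} treated locally infinite initial measures when $p(n-2)<n$.

In bounded domains, the trace theory for \eqref{eq:FDE} has concerned zero lateral values. The treatment in \cite[Section 4.6]{DK07} uses an $L^\infty$ bound for $p<n/(n-1)$. For general $p$, the survey \cite{BF24} names $L^p_{\Phi_1}$ as the largest known class of nonnegative initial data, with uniqueness among monotone limits of bounded solutions; see \cite{V07,BII23}. Recently, Choi--Jiang--Wang--Xiong \cite[Theorem 1.1]{CJWX} proved that these limits are bounded for $t\geq t_0>0$ whenever
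\[
p<\pbt:=\frac{n+1}{n-1},
\]
and they showed that this Brezis--Turner exponent is sharp. To our knowledge, a classification that allows arbitrary lateral behavior was not known for any $p>1$. It cannot be a copy of the linear one, because solutions of \eqref{eq:FDE} may be infinite on parts of $\Sigma$.

We give such a classification for every $p>1$. It is stated in terms of
\[
U(x,t):=\int_0^tu(x,s)\ud s .
\]
This function is locally integrable, and there is a Radon measure $\mu$ on $\Omega$, the \emph{initial trace}, such that
\begin{equation}\label{eq:U}
u^p(t)=\Delta U(t)+\mu\quad\text{for a.e. }t\in(0,T).
\end{equation}
The time primitives of $u_k$, $\hat u$, etc.\ are written $U_k$, $\hat U$, etc.

We call $u$ \emph{moderate} if $u\in L^\infty(0,T;L^p_{\Phi_1})$. A measure on $\Omega$ is \emph{diffuse} if it vanishes on sets of zero Bessel capacity $C_{2,p'}$. A measure on $\partial\Omega$ is \emph{diffuse} if it vanishes on the null sets of the Bessel capacity $C_{2/p,p'}$ of $\partial\Omega$. For a measure $\nu$ on $\Sigma$, put $\nu_t=\nu(\,\cdot\times[0,t])$. A pair $(\mu,\nu)$ is \emph{finite} if $\int\Phi_1\ud\mu+\nu(\Sigma)<\infty$, and \emph{diffuse} if $\mu$ and all $\nu_t$ are diffuse.

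\begin{thm}\label{thm:moderate}
Let $p>1$. The relation
\begin{equation}\label{eq:rep}
U(t)+G[u^p(t)]=G\mu+P\nu_t\quad\text{for a.e. }t\in(0,T)
\end{equation}
is a bijection between moderate solutions $u$ and finite diffuse pairs $(\mu,\nu)$. The solution $u=u[\mu,\nu]$ is nondecreasing in $\mu$ and $\nu$.
\end{thm}

The measure $\sigma$ in \eqref{eq:DK} corresponds to $\nu=\sigma\otimes\delta_0$. The case $\mu=u_0^p\ud x$, $\nu=0$ shows that nonnegative very weak solutions with data in $L^p_{\Phi_1}$ are unique.

General solutions are described by means of the absorption equation
\begin{equation}\label{eq:E}
\Delta V=V^p,\quad V\geq0\quad\text{in }\Omega .
\end{equation}
For each finite diffuse measure $\sigma$ on $\partial\Omega$, it has a unique solution $V_\sigma$ with $V_\sigma+G[V_\sigma^p]=P\sigma$. We express the inequality $f\leq g$ at the boundary by
\[
f\preceq g\quad:\Longleftrightarrow\quad\lim_{\varepsilon\to0}\frac1\varepsilon\int_{\{d<\varepsilon\}}(f-g)_+\ud x=0 .
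\]
For $f\geq0$, let $\cN(f)$ be the set of finite diffuse measures $\sigma$ on $\partial\Omega$ with $P\sigma\preceq f$. The \emph{lateral trace} of a solution $u$ is the family
\[
V_t[u]:=\sup\big\{V_\sigma:\ \sigma\in\cN(U(s))\text{ for some }s<t\big\},\qquad 0<t<T .
\]
For a diffuse Radon measure $\mu$ on $\Omega$, let $u^\mu$ be the increasing limit of the solutions $u[\mu\mathbf 1_{\{d>1/k\}},0]$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $p>1$.
\begin{itemize}
\item[(i)] Every solution of \eqref{eq:FDE} is the limit of $u[\mu^k,\nu^k]$ for some nondecreasing sequence of finite diffuse pairs $(\mu^k,\nu^k)$.
\item[(ii)] A Radon measure $\mu$ on $\Omega$ is an initial trace if and only if it is diffuse. In that case, $u\mapsto(V_t[u])$ is a bijection from the solutions with initial trace $\mu$ onto the nondecreasing, left-continuous families $(V_t)_{0<t<T}$ of solutions of \eqref{eq:E} with $V_t\geq V_t[u^\mu]$.
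\end{itemize}
\end{thm}

The last constraint is void when $\int\Phi_1\ud\mu<\infty$, since then $U^\mu\leq G\mu\preceq0$. Part (i) is the fast diffusion counterpart of Dynkin's problem for \eqref{eq:E}, which was solved by Mselati \cite{Ms04} for $p=2$, by Dynkin \cite{Dy04} for $p\leq2$ and by Marcus \cite{M12} in general. We use their theorem as an input. Combined with \cite{DyK98,MV07}, it also encodes each $V_t$ by a set and a measure on $\partial\Omega$, in the fine topology of the capacity.

Next, we ask when the Euclidean topology is enough. The \emph{blow-up time} of $u$ at $y\in\partial\Omega$ is
\[
\tau(y):=\sup\Big\{t\in(0,T):\ \esssup_{0<s<t}\int_{\Omega\cap B_r(y)}u^p(s)\Phi_1\ud x<\infty\text{ for some }r>0\Big\},
\]
with $\sup\emptyset=0$. It is lower semicontinuous, so $\cR_\tau:=\{(y,t)\in\Sigma:t<\tau(y)\}$ is open in $\Sigma$. We shall see that there is a unique Radon measure $\nu$ on $\cR_\tau$ such that
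\begin{equation}\label{eq:weak}
-\iint_Q(u^p\partial_t\varphi+u\Delta\varphi)\ud x\ud t=\int_\Omega\varphi(\cdot,0)\ud\mu+\int_{\cR_\tau}\partial_{\mathbf n}\varphi\ud\nu
\end{equation}
for all smooth $\varphi$ that vanish on $\Sigma$ and have compact support in $(\Omega\times[0,T))\cup\cR_\tau$. Here $\mathbf n$ is the inner normal.

Let $\mathfrak T$ be the set of triples $(\mu,\tau,\nu)$ in which $\tau:\partial\Omega\to[0,T]$ is lower semicontinuous, $\nu$ is a Radon measure on $\cR_\tau$, and $\mu$ is a Radon measure on $\Omega$ such that $\Phi_1\mu$ is finite near each point of $\{\tau>0\}$.

\begin{thm}\label{thm:BT}
If $1<p<\pbt$, then $u\mapsto(\mu,\tau,\nu)$ is a bijection from the set of all solutions of \eqref{eq:FDE} onto $\mathfrak T$. If $p\geq\pbt$, this map is neither injective nor surjective, even when restricted to $\mu=0$.
\end{thm}

The elliptic model for this statement is due to Le Gall \cite{LG97} and Marcus--V\'eron \cite{MV98}. For zero lateral values we obtain the exact range of the Dahlberg--Kenig correspondence.

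\begin{cor}\label{cor:DK}
If $1<p<\pbt$, then $(\mu,\sigma)\mapsto u[\mu,\sigma\otimes\delta_0]$ is a bijection from the pairs satisfying \eqref{eq:DK} onto the solutions that are continuous on $\overline\Omega\times(0,T)$ and vanish on $\partial\Omega\times(0,T)$. If $p\geq\pbt$, no solution satisfies \eqref{eq:rep} with $\nu=\sigma\otimes\delta_0$ when $\sigma$ has an atom.
\end{cor}

As in \cite{CJWX}, when the equation is tested against $\Phi_1$, the boundary creates no terms of bad sign, and the measure $\Phi_1\ud x$ makes $\Omega$ behave like a domain of dimension $n+1$. We use the weighted mass as the carrier of all the data, lateral as well as initial. Its balance law, localized at boundary points, produces $\tau$ and $\nu$. The $(n+1)$-dimensional Sobolev inequality of \cite{CJWX} shows that this mass can be concentrated at a boundary point without loss when $p<\pbt$.

Two further tools are needed. The first is a comparison principle for the primitives $U$ that requires no regularity. Comparing potentials after a shift in time is an idea of Pierre \cite{P82}; we replace his duality argument by an obstacle problem. The second is a two-sided bound for $U$ by separable functions built from \eqref{eq:E}. We turn this bound into an identity by adapting the convexity argument of Marcus--V\'eron \cite{MV98}.

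Section \ref{sec:prelim} collects the potential theory, the elliptic results and the interior estimates. The comparison principle is proved in Section \ref{sec:comparison}. Theorems \ref{thm:moderate} and \ref{thm:main} are proved in Sections \ref{sec:moderate} and \ref{sec:general}. Section \ref{sec:BT} contains the proofs of Theorem \ref{thm:BT} and Corollary \ref{cor:DK}.

\section{Preliminaries}\label{sec:prelim}

All notions above make sense in any smooth bounded domain $D$, where we write $G_D$ and $P_D$. Let $\Omega_r=\{d>r\}$, and let $\omega_r$ be its harmonic measure at a fixed point $x_0$. For small $r$, the measure $\omega_r$ is uniformly comparable to surface measure. Green's formula gives
\begin{equation}\label{eq:green}
\lambda_1\int_\Omega(G\mu+P\sigma)\Phi_1\ud x=\int_\Omega\Phi_1\ud\mu+\int_{\partial\Omega}|\nabla\Phi_1|\ud\sigma .
\end{equation}
The relation $\preceq$ is transitive and is preserved by sums and positive multiples.

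\begin{lem}\label{lem:order}
\leavevmode
\begin{itemize}
\item[(i)] If $\int\Phi_1\ud\mu<\infty$, then $G\mu\preceq0$.
\item[(ii)] For finite measures, $P\sigma\preceq P\sigma'$ if and only if $\sigma\leq\sigma'$.
\item[(iii)] If $f$ is subharmonic and $f\preceq0$, then $f\leq0$.
\item[(iv)] For $f\geq0$, the set $\cN(f)$ is convex, closed in total variation, and stable under finite suprema and under passage to smaller measures. In particular, it has a largest element below any given finite measure.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from $\varepsilon^{-1}G\mathbf 1_{\{d<\varepsilon\}}\leq C\min\{d,\varepsilon\}$ and dominated convergence. The measures $\varepsilon^{-1}\mathbf 1_{\{d<\varepsilon\}}P\sigma\ud x$ converge weakly to $\sigma$. This gives (ii) and the closedness in (iv). For (iii), average $f_+(x_0)\leq\int f_+\ud\omega_r$ over $r\in(0,\varepsilon)$; the point $x_0$ is arbitrary. Finally,
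\[
P[\sigma_1\vee\sigma_2]-\max\{P\sigma_1,P\sigma_2\}=\min\{P(\sigma_1-\sigma_2)_+,P(\sigma_2-\sigma_1)_+\}.
\]
The right side is superharmonic and has no positive harmonic minorant, so it is a Green potential. Thus (i) gives stability under suprema. The other claims are immediate.
\end{proof}

By applying the Sobolev inequality in $\{(x,z):x\in\Omega,\ 0<z<\Phi_1(x)\}\subset\R^{n+1}$, it is shown in \cite[Lemma 2.1]{CJWX} that
\begin{equation}\label{eq:sobolev}
\|f\|^2_{L^{2\pbt}_{\Phi_1}}\leq C\int_\Omega(|\nabla f|^2+f^2)\Phi_1\ud x .
\end{equation}
We need the following consequence. The integrability it contains is also known from kernel estimates \cite{BV00}.

\begin{lem}\label{lem:lift}
Let $p<\pbt$. Then $G\mu+P\sigma\in L^p_{\Phi_1}$ whenever \eqref{eq:DK} holds. If the finite measures $\Phi_1\mu_i+|\nabla\Phi_1|\sigma_i$ converge weakly on $\overline\Omega$ to $\Phi_1\mu+|\nabla\Phi_1|\sigma$, then $G\mu_i+P\sigma_i\to G\mu+P\sigma$ in $L^p_{\Phi_1}$.
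\end{lem}

\begin{proof}
Let $H\in C^2(\overline\Omega)$ be superharmonic, with $H=0$ on $\partial\Omega$ and $\lambda_1\int H\Phi_1\leq1$. Put $H_l=\min\{H,l\}$. Multiplying $-\Delta H\geq0$ by $H_l\Phi_1$ gives
\[
\int_\Omega|\nabla H_l|^2\Phi_1+\lambda_1\int_\Omega\Big(\int_0^H\min\{s,l\}\ud s\Big)\Phi_1\leq l .
\]
The inner integral is at least $H_l^2/2$. Hence \eqref{eq:sobolev} yields $\int_{\{H>l\}}\Phi_1\leq Cl^{-\pbt}$. Thus $\|H\|_{L^q_{\Phi_1}}\leq C_q\int H\Phi_1$ for $1\leq q<\pbt$. This extends to $H=G\mu+P\sigma$, which is the increasing limit of its images under the Dirichlet heat semigroup.

For $\varphi\in C_c^\infty(\Omega)$, the quotient $G\varphi/\Phi_1$ is continuous on $\overline\Omega$. So $G\mu_i+P\sigma_i\to G\mu+P\sigma$ in distributions, and then in $L^1_\loc$ because the functions are superharmonic. The bound with $p<q<\pbt$ and Vitali's theorem finish the proof.
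\end{proof}

We quote the following elliptic results.

\begin{thm}\label{thm:elliptic}
Let $p>1$.
\begin{itemize}
\item[(i)] \textup{(Keller, Osserman; see \cite{MV14}.)} Solutions of \eqref{eq:E} satisfy $V\leq C(n,p)d^{-2/(p-1)}$, and hence form a compact set in $C^2_\loc$.
\item[(ii)] \textup{(Le Gall, Dynkin--Kuznetsov, Marcus--V\'eron; see \cite{MV01}.)} For a finite measure $\sigma$ on $\partial\Omega$, the following are equivalent: $\sigma$ is diffuse; $V+G[V^p]=P\sigma$ has a solution $V\geq0$; $\sigma$ is an increasing limit of measures $\sigma_k$ with $P\sigma_k\in L^p_{\Phi_1}$. Measures with an $L^1$ density are diffuse. Points have positive capacity exactly when $p<\pbt$.
\item[(iii)] \textup{(\cite{MV98} for $p<\pbt$; \cite{Ms04,Dy04,M12} otherwise.)} Every solution of \eqref{eq:E} is the limit of a nondecreasing sequence $V_{\sigma_k}$.
\item[(iv)] \textup{(Baras--Pierre \cite{BP84}.)} A Radon measure in $L^1_\loc+W^{-2,p}_\loc$ is diffuse. A diffuse Radon measure is an increasing limit of compactly supported measures $\mu_k$ with $G\mu_k\in L^p(\Omega)$. If $2p'>n$, every measure on $\Omega$ is diffuse.
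\end{itemize}
\end{thm}

By (ii), any countable set of finite diffuse measures on $\partial\Omega$ is absolutely continuous with respect to a single finite measure $\sigma$ with $P\sigma\in L^p_{\Phi_1}$. We call $\sigma$ a \emph{reference measure} for that set.

If $X\geq0$, $\Delta X\geq X^p$, $V$ solves \eqref{eq:E} and $X\preceq V$, then $X\leq V$ by Kato's inequality and Lemma \ref{lem:order}(iii). Since $V_\sigma\leq P\sigma\preceq V_\sigma$, it follows that for finite diffuse $\sigma$,
\begin{equation}\label{eq:NV}
\sigma\in\cN(V)\iff V_\sigma\leq V .
\end{equation}
The family defining $V_t[u]$ is directed upward. So $V_t[u]$ is the limit of a nondecreasing sequence from it and solves \eqref{eq:E}. By its definition it is nondecreasing and left-continuous in $t$.

We end with interior estimates, which rest on the computation of Herrero--Pierre \cite{HP85}. Fix Borel representatives of all solutions. A smooth domain $D\Subset\Omega$ is \emph{admissible} for $u$ if $u\in L^1(\partial D\times(0,T))$ and \eqref{eq:rep} holds in $D$ with the data $(\mu|_D,u\ud S\ud t)$.

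\begin{lem}\label{lem:interior}
\leavevmode
\begin{itemize}
\item[(i)] Every solution satisfies \eqref{eq:U} with a diffuse Radon measure $\mu$. It is bounded in $L^\infty(0,T;L^p_\loc(\Omega))$ in terms of the local masses of $\mu$.
\item[(ii)] Almost every $\Omega_r$ with $r$ small, and almost every ball $B_r(x)\Subset\Omega$ with a given center, is admissible.
\item[(iii)] If solutions $u_j$ have locally uniformly bounded initial traces, then along a subsequence $u_j$ converges weakly in $L^p_\loc(\Omega\times[0,T])$ to a function $u$, and $\sup_t|U_j-U|\to0$ in $L^1_\loc(\Omega)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\eta\in C_c^\infty(\Omega)$, $0\leq\eta\leq1$, let $K\geq2p'$ be an integer, and put $m(t)=\int u^p\eta^K$. By H\"older's inequality, $|m'|=|\int u\Delta\eta^K|\leq Cm^{1/p}$. So $m^{1/p'}$ is Lipschitz on $(0,T)$. The distribution $u^p-\Delta U$ is independent of $t$ and equals the essential limit of $u^p(t)$ as $t\to0$. It is therefore a Radon measure, and it is diffuse by Theorem \ref{thm:elliptic}(iv).

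(ii) By \eqref{eq:U}, $U(t)\in W^{1,1}_\loc$, so Green's representation holds in $D$ with the Sobolev trace of $U(t)$. By Fubini's theorem, this trace is the pointwise restriction for a.e.\ $(r,t)$.

(iii) The weak limit exists by (i). For each $t$, the $\Delta U_j(t)$ are locally bounded signed measures, so $U_j(t)\to U(t)$ in $L^1_\loc$. For a partition $\{t_i\}$ of $[0,T]$ with mesh $\delta$,
\[
\sup_t|U_j-U|\leq\sum_i|U_j(t_i)-U(t_i)|+\delta^{1/p'}\Big(\int_0^T|u_j-u|^p\ud t\Big)^{1/p}.
\]
Integrate locally in $x$, let $j\to\infty$, and then let $\delta\to0$.
\end{proof}

By (i) and monotone convergence, a nondecreasing sequence of solutions whose initial traces increase to a Radon measure $\mu$ converges to a solution with initial trace $\mu$.

\section{Comparison Principles}\label{sec:comparison}

The next lemma is a maximum principle of Bony type under $L^1$ assumptions. The bound $\rho\leq F$ in its proof is a form of the Lewy--Stampacchia inequality for the obstacle problem.

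\begin{lem}\label{lem:max}
Let $B$ be a ball, $z\in W^{1,1}(a,b;L^1(B))$ and $0\leq F\in L^1(B\times(a,b))$. Assume that $z(a)\leq0$, that $z_t\leq M$ for a constant $M>0$, and that $z_t\leq0$ a.e.\ on $\{F>0\}$. If
\[
-\Delta z(t)\leq F(t)\quad\text{and}\quad z(t)\leq G_BF(t)\qquad\text{for a.e. }t,
\]
then $z\leq0$.
\end{lem}

\begin{proof}
Set $z(t)=z(a)$ for $t<a$, and note that $z\leq M(b-a)$. For $0\leq\rho\in L^1(B)$ define
\[
E_t(\rho)=\int_Bz(t)\rho-\frac12\int_B\rho\,G_B\rho\in[-\infty,\infty),\qquad J(t)=\sup_\rho E_t(\rho)\geq0 .
\]
By monotone convergence, bounded $\rho$ give the same supremum. Hence $J$ is lower semicontinuous. Moreover, $J(t)=0$ if and only if $z(t)\leq0$.

We claim that for a.e.\ $t$ the supremum is attained at some $\rho\leq F(t)$. The set $\{0\leq\rho\leq F(t)\}$ is convex and weakly compact in $L^1(B)$. The functional $E_t$ is concave, and it is upper semicontinuous by Fatou's lemma. So it has a maximizer $\rho$ on this set, with $E_t(\rho)\geq0$. The competitors $(1-\varepsilon)\rho$ and $\rho+\varepsilon\min\{F-\rho,1\}\mathbf 1_{\{z>G_B\rho\}}$ show that
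\[
\int_Bz(t)\rho\geq\int_B\rho\,G_B\rho,\qquad \rho=F(t)\ \text{ a.e.\ on }\{z(t)>G_B\rho\}.
\]
By the second property and Kato's inequality, $(z(t)-G_B\rho)_+$ is subharmonic. It lies below $G_BF(t)$, so it vanishes. For every bounded $\rho'\geq0$ we deduce
\[
E_t(\rho')\leq\int_B\rho'G_B\rho-\frac12\int_B\rho'G_B\rho'\leq\frac12\int_B\rho\,G_B\rho\leq E_t(\rho).
\]
This proves the claim.

It follows that $J(t)\leq M(b-a)\int_BF(t)$, so $J$ is integrable, and that
\[
J(t)\leq J(t-h)+\int_BF(t)\big(z(t)-z(t-h)\big)_+\quad\text{for a.e. }t .
\]
Integrating over $(a,c)$, where $a<c\leq b$, gives
\[
\frac1h\int_{c-h}^cJ\ud t\leq\int_a^c\!\!\int_BF\Big(\frac{z(t)-z(t-h)}h\Big)_+\ud x\ud t .
\]
The integrand on the right is at most $MF$ and tends a.e.\ to $F(z_t)_+=0$. By lower semicontinuity, $J(c)=0$.
\end{proof}

Let $\mu$ be a Radon measure on $\Omega$. Consider functions $X(t)=X(a)+\int_a^tX_t$ on $[a,b]$, with $X(a)\in L^1_\loc(\Omega)$ and $0\leq X_t\in L^\infty(a,b;L^p_\loc(\Omega))$. We call $X$ a \emph{$\mu$-subsolution}, respectively a \emph{$\mu$-supersolution}, if for a.e.\ $t$
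\[
\Delta X+\mu\geq X_t^p,\qquad\text{respectively}\qquad0\leq\Delta X+\mu\leq X_t^p .
\]
By \eqref{eq:U}, the primitive of a solution is both. Convex combinations of $\mu$-subsolutions are $\mu$-subsolutions, and they remain so when $\mu$ is increased. The sum of a $\mu$-supersolution and a $0$-supersolution is a $\mu$-supersolution. Put
\[
\theta(s)=\Big(\frac s{p'+T}\Big)^{p'},\quad\text{so that}\quad(\theta')^p\leq\theta\leq1\ \text{ on }[0,T].
\]
If $V$ solves \eqref{eq:E}, then $e^tV$ is a $0$-supersolution on $[0,T]$, and $\theta(t-a)V$ is a $0$-subsolution on $[a,T]$.

\begin{thm}\label{thm:comparison}
Let $X$ be a $\mu$-subsolution and $Y$ a $\mu$-supersolution on $[a,b]$. If $X(a)\leq Y(a)$, and $X(t)\preceq Y(t')$ whenever $a<t<t'<b$, then $X\leq Y$.
\end{thm}

\begin{proof}
Take a small $\delta>0$ such that $\Delta Y(a+\delta)+\mu\in L^1_\loc$; almost every $\delta$ qualifies. Set $I=[a,b-2\delta]$ and
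\[
Z=\sup_{t\in I}\big(X(t)-Y(t+\delta)\big)_+\in L^1_\loc(\Omega).
\]
If $\{t_i\}$ is a partition of $I$ with mesh less than $\delta$, monotonicity in time gives
\[
Z\leq\sum_i\big(X(t_{i+1})-Y(t_i+\delta)\big)_+\preceq0 .
\]
It suffices to show that $Z$ is subharmonic. Then $Z=0$, and we let $\delta\to0$.

Fix $B_R(x)\Subset\Omega$. After subtracting a Newtonian potential from both $X$ and $Y$, we may assume that $\mu=0$ near $\overline{B_R(x)}$. Write $Y_0=Y(a+\delta)$, and denote mollification in space by a superscript $\varepsilon$. Then $0\leq X_t^\varepsilon\leq M_\varepsilon$, and $\Delta X^\varepsilon\geq(X^\varepsilon_t)^p$ by Jensen's inequality. Define $Z_\varepsilon$ as $Z$, with $X^\varepsilon$ in place of $X$. We have
\[
|Z_\varepsilon-Z|\leq|X^\varepsilon(a)-X(a)|+\int_a^b|X_t^\varepsilon-X_t|\ud t\to0\quad\text{in }L^1(B_R(x)).
\]
For a.e.\ $r<R$, define on $B=B_r(x)$
\begin{gather*}
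\psi=P_B\big[Z_\varepsilon+|Y_0^\varepsilon-Y_0|\big]+G_B\big|\Delta(Y_0^\varepsilon-Y_0)\big|,\\
z(t)=X^\varepsilon(t)-Y(t+\delta)-\psi,\qquad F(t)=\big(Y_t(t+\delta)^p-X_t^\varepsilon(t)^p\big)_+ .
\end{gather*}
Then $z_t\leq M_\varepsilon$, $z_t<0$ on $\{F>0\}$, and $-\Delta z\leq F$. Green's representation in $B$, justified as in Lemma \ref{lem:interior}(ii), gives $z(t)\leq G_BF(t)$ for a.e.\ $t\in I$. Since $X(a)\leq Y_0$, it also gives $z(a)\leq Y_0^\varepsilon-Y_0-\psi\leq0$. Lemma \ref{lem:max} now yields $Z_\varepsilon\leq\psi$ in $B$.

Average this inequality over $B_\varrho(x)$, then over $r\in(\varrho,R)$ with weight $r^{n-1}$, and let $\varepsilon\to0$. Because $\Delta Y_0\in L^1$ near $\overline{B_R(x)}$, the terms containing $Y_0$ disappear. So the mean of $Z$ over $B_\varrho(x)$ is at most its mean over $B_R(x)\setminus B_\varrho(x)$. Letting $\varrho\to0$ at Lebesgue points shows that $Z$ is subharmonic.
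\end{proof}

\begin{cor}\label{cor:lower}
Let $u$ be a solution with initial trace $\mu$, and let $0\leq a<b\leq T$. Suppose that $H=G\mu'+P\sigma\in L^p_{\Phi_1}$, where $\mu'\leq\mu$ and $P\sigma\preceq U(a)$. Then
\[
U(b)\geq H-(b-a)^{-p}G[H^p].
\]
\end{cor}

\begin{proof}
The function $X=\frac{t-a}{b-a}H-(b-a)^{-p}G[H^p]$ is a $\mu$-subsolution on $[a,b]$. It satisfies $X(a)\leq0$ and $X(t)\leq H\preceq U(a)$. Apply Theorem \ref{thm:comparison} with $Y=U$.
\end{proof}

\section{Moderate Solutions}\label{sec:moderate}

If \eqref{eq:rep} holds with a finite pair, then \eqref{eq:green} gives the balance of weighted mass
\begin{equation}\label{eq:mass}
\int_\Omega u^p(t)\Phi_1\ud x+\lambda_1\int_\Omega U(t)\Phi_1\ud x=\int_\Omega\Phi_1\ud\mu+\int_{\partial\Omega}|\nabla\Phi_1|\ud\nu_t
\end{equation}
for a.e.\ $t$. Lemma \ref{lem:order}(i) and monotonicity in time also give
\begin{equation}\label{eq:bdry}
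U(t)\preceq P\nu_{t'}\quad\text{and}\quad P\nu_t\preceq U(t')\qquad\text{for all }0\leq t<t'<T .
\end{equation}

\begin{lem}\label{lem:trace}
Every moderate solution satisfies \eqref{eq:rep} with a unique finite pair $(\mu,\nu)$, and this pair determines the solution.
\end{lem}

\begin{proof}
For a.e.\ $t$, the function $U(t)+G[u^p(t)]$ is nonnegative and superharmonic, with Riesz measure $\mu$. By the Riesz--Herglotz theorem it equals $G\mu+P\sigma_t$, and $\int\Phi_1\ud\mu<\infty$. Since $P\sigma_t\preceq U(t)\preceq P\sigma_t$, the measures $\sigma_t$ increase with $t$. Their masses are bounded by \eqref{eq:green}. Hence there is a unique finite measure $\nu$ on $\Sigma$ with $\nu_t=\sigma_t$ for a.e.\ $t$. The last assertion follows from \eqref{eq:bdry} and Theorem \ref{thm:comparison}.
\end{proof}

\begin{lem}\label{lem:L1}
Let $\mu$ be diffuse with $\int\Phi_1\ud\mu<\infty$, and let $0\leq g\in L^1(\Sigma)$. There is a moderate solution with data $(\mu,g\ud S\ud t)$, and it is nondecreasing in $(\mu,g)$.
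\end{lem}

\begin{proof}
Suppose that solutions exist and are ordered on a class of data that is stable under maxima. Compare two solutions with the one for the maximum of their data, as in Crandall--Tartar \cite{CT80}. Then \eqref{eq:mass} gives
\begin{equation}\label{eq:contraction}
\int_\Omega|u_1^p-u_2^p|(t)\Phi_1\ud x\leq\int_\Omega\Phi_1\ud|\mu_1-\mu_2|+C\|g_1-g_2\|_{L^1(\Sigma)} .
\end{equation}
We enlarge the class in three steps.

\emph{Step 1.} Let $\mu$ have a bounded density, and let $g$ be Lipschitz in $x$ and piecewise constant in $t$. Bounded weak solutions then exist and are ordered by their data \cite[Chapter 5]{V07}. Let $(0,t_1)$ be the first interval on which $g$ is constant in time. For $\lambda>1$, the solution $\lambda^{-1/(p-1)}u(x,\lambda t)$ has smaller data than $u$ on $(0,t_1/\lambda)$. Hence $t^{-1/(p-1)}u$ is nonincreasing on $(0,t_1)$, which is the B\'enilan--Crandall estimate \cite{BC81}. So $U$ is a concave function of $t^{p'}$ there, and
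\begin{equation}\label{eq:BC}
u(t)\leq\frac{p'}tU(t)\leq\frac{p'}t\big(G\mu+T\|g\|_\infty\big),\qquad0<t<t_1 .
\end{equation}

\emph{Step 2.} Keep $g$, and let $\mu$ be compactly supported with $G\mu\in L^p(\Omega)$. Let $u_i$ correspond to mollifications $\mu_i$ of $\mu$, so that $G\mu_i\to G\mu$ in $L^p(\Omega)$. By Lemma \ref{lem:interior}(iii), along a subsequence $U_i(x,\cdot)\to U(x,\cdot)$ uniformly for a.e.\ $x$. Concavity gives $u_i\to u$ a.e.\ in $\Omega\times(0,t_1)$. By \eqref{eq:BC}, $u_i(t)\to u(t)$ in $L^p(\Omega)$ for a.e.\ $t<t_1$. Applying \eqref{eq:contraction} from such a time gives convergence in $L^p_{\Phi_1}$ for a.e.\ $t<T$. Thus \eqref{eq:rep} passes to the limit. So does the ordering, since mollification preserves order.

\emph{Step 3.} By Theorem \ref{thm:elliptic}(iv), the data of Step 2 are dense among those of the statement for the distance on the right of \eqref{eq:contraction}. Ordered data have ordered approximations, as we may take maxima. Passing to the limit by \eqref{eq:contraction} proves the lemma.
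\end{proof}

In particular, $u^\mu$ is well defined for every diffuse Radon measure $\mu$, and it has initial trace $\mu$.

\begin{lem}\label{lem:compact}
Let smooth domains $D_j$ increase to $\Omega$, and let $u_j$ be solutions in $D_j\times(0,T)$ with initial traces $\mu|_{D_j}$. Then a subsequence converges in $L^p_\loc(\Omega\times[0,T])$ to a solution with initial trace $\mu$.
\end{lem}

\begin{proof}
Let $u$ be the weak limit given by Lemma \ref{lem:interior}(iii) and a diagonal argument. Put $e_j=\sup_t|U_j-U|$. Passing to a further subsequence, we find around any point a ball $B$ that is admissible for all $u_j$ with $j$ large, with $u\in L^1(\partial B\times(0,T))$ and $e_j\to0$ in $L^1(\partial B)$.

Let $\hat u$ be the solution in $B$ with data $(\mu|_B,u\ud S\ud t)$, given by Lemma \ref{lem:L1}. Both $\hat U+P_Be_j$ and $U_j+P_Be_j$ are $\mu$-supersolutions. Theorem \ref{thm:comparison} gives $|U_j-\hat U|\leq P_Be_j\to0$. Hence $u=\hat u$ in $B\times(0,T)$, so $u$ is a solution with initial trace $\mu$.

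Now \eqref{eq:U} shows that $\iint u_j^p\eta\to\iint u^p\eta$ for $0\leq\eta\in C_c^\infty(\Omega)$. By uniform convexity, the convergence is strong.
\end{proof}

The next lemma links \eqref{eq:FDE} to \eqref{eq:E}. It does not assume that $u$ is moderate.

\begin{lem}\label{lem:sandwich}
Let $u$ be a solution with initial trace $\mu$, and let $a\in(0,T)$. There is a solution $V$ of \eqref{eq:E} such that
\[
U(a)\leq U^\mu(a)+e^TV,\qquad\theta(t-a)V\leq U(t)\quad\text{for }a\leq t\leq T .
\]
\end{lem}

\begin{proof}
Let $D=\Omega_r$ be admissible. Let $V^r$ solve $\Delta V^r=(V^r)^p$ in $D$ with boundary values $U(a)\in L^1(\partial D)$. By \eqref{eq:bdry} in $D$, we have $U(t)\preceq V^r\preceq U(t')$ at $\partial D$ for $t<a<t'$. Theorem \ref{thm:comparison} in $D$ gives $U\leq U^\mu+e^tV^r$ on $[0,a]$, and $\theta(t-a)V^r\leq U$ on $[a,T]$. By Theorem \ref{thm:elliptic}(i), $V^r$ converges along a sequence $r\to0$.
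\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moderate}]
Let $u$ be moderate, with the pair $(\mu,\nu)$ of Lemma \ref{lem:trace}. We know that $\mu$ is diffuse. The function $V$ of Lemma \ref{lem:sandwich} belongs to $L^p_{\Phi_1}$. So $V+G[V^p]=P\sigma$ for a finite measure $\sigma$, which is diffuse by Theorem \ref{thm:elliptic}(ii). Since $U^\mu\leq G\mu$, we have $P\nu_t\preceq U(a)\preceq e^TP\sigma$ for $t<a$. Hence $\nu_t\leq e^T\sigma$ is diffuse.

Conversely, let $(\mu,\nu)$ be finite and diffuse. Put $\nu_T=\nu(\,\cdot\times[0,T))$, and $\nu_t=0$ for $t<0$. Assume first that $h=P\nu_T\in L^p_{\Phi_1}$. In $D_j=\Omega_{1/j}$, let $u_j$ be the solution of Lemma \ref{lem:L1} with initial trace $\mu|_{D_j}$ and lateral density $g_j=jP[\nu_t-\nu_{t-1/j}]$. Since $P\nu_{t-1/j}\leq\int_0^tg_j\leq P\nu_t$, we have
\[
U_j(t)+G_{D_j}[u_j^p(t)]\leq G\mu+P\nu_t\quad\text{for a.e. }t .
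\]
For $t<a<b<T$ and large $j$, Corollary \ref{cor:lower} in $D_j$ gives
\[
U_j(b)\geq P\nu_t-(b-a)^{-p}G[h^p].
\]
Both bounds pass to the limit $u$ given by Lemma \ref{lem:compact}. By the first one and \eqref{eq:green}, $u$ is moderate, and its lateral measure $\hat\nu$ satisfies $\hat\nu_t\leq\nu_t$ for a.e.\ $t$. By the second one, $\nu_t\leq\hat\nu_{t'}$ for $t<t'$. Thus $\hat\nu=\nu$. These solutions are ordered by their data, because the $u_j$ are.

In general, Theorem \ref{thm:elliptic}(ii) provides functions $0\leq\chi_k\uparrow1$ on $\partial\Omega$ with $P[\chi_k\nu_T]\in L^p_{\Phi_1}$. The solutions $u[\mu,\chi_k\nu]$ increase to a solution of \eqref{eq:rep}. For two ordered pairs, we use the functions $\chi_k$ of the larger pair for both. This proves monotonicity.
\end{proof}

\section{General Solutions}\label{sec:general}

\subsection{Boundary values}
The primitive of a general solution need not be integrable near $\partial\Omega$. We show that its truncations by suitable harmonic functions still have boundary values.

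\begin{lem}\label{lem:fatou}
Let $u$ be a solution, let $h=P\sigma\in L^p_{\Phi_1}$, and let $0\leq t<t'<T$. There is $\sigma'\in\cN(U(t'))$ with $\sigma'\leq\sigma$ and $\min\{U(t),h\}\preceq P\sigma'$.
\end{lem}

\begin{proof}
Let $\sigma_s$ be the largest element of $\cN(U(s))$ below $\sigma$, and put $h_s=P\sigma_s$. Fix $s\in(t,t')$ at which the monotone function $s\mapsto h_s(x_0)$ is continuous. Put $f=\min\{U(s),h\}$. It is enough to prove that $f\preceq h_s$.

Let $m$ be the upper limit of $\int f\ud\omega_r$ as $r\to0$ through admissible levels, and let $r_j$ realize it. The harmonic functions $H_j$ in $\Omega_{r_j}$ with boundary values $f$ lie below $h$. So a subsequence converges to some $P\hat\sigma$, with $\hat\sigma\leq\sigma$ and $P\hat\sigma(x_0)=m$.

For $s<a<b<T$, we have $H_j\preceq U(a)$ at $\partial\Omega_{r_j}$ by \eqref{eq:bdry}. Corollary \ref{cor:lower} in $\Omega_{r_j}$ gives
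\[
H_j\leq U(b)+(b-a)^{-p}G[h^p].
\]
In the limit, $\hat\sigma\in\cN(U(b))$, so $m\leq h_b(x_0)$. Letting $b\downarrow s$ yields $m\leq h_s(x_0)$.

Finally,
\[
\int(f-h_s)_+\ud\omega_r=\int f\ud\omega_r-h_s(x_0)+\int(h_s-f)_+\ud\omega_r .
\]
Average over $r\in(0,\varepsilon)$ and let $\varepsilon\to0$. Since $h_s\preceq f$ and $m\leq h_s(x_0)$, we get $f\preceq h_s$.
\end{proof}

The next lemma builds a solution from prescribed boundary information.

\begin{lem}\label{lem:build}
Let $\mu$ be a diffuse Radon measure, $\mu^k=\mu\mathbf 1_{\Omega_{1/k}}$, and $P\sigma\in L^p_{\Phi_1}$. Let $(f_t)_{0<t<T}$ be a nondecreasing family of nonnegative functions. There are finite measures $\nu^1\leq\nu^2\leq\cdots$ on $\Sigma$ such that $u_k=u[\mu^k,\nu^k]$ and $\hat u=\lim u_k$ satisfy, for $0<t<t'<T$:
\begin{itemize}
\item[(a)] $\nu^k_t\leq k\sigma$, $\nu_t^k\in\cN(f_{t'})$ and $U_k(t)\preceq f_{t'}$;
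\item[(b)] if $\sigma'\in\cN(f_t)$ and $\sigma'\ll\sigma$, then $\sigma'\in\cN(\hat U(t'))$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\sigma_{k,t}$ be the largest element of $\cN(f_t)$ below $k\sigma$. It is nondecreasing in $t$, so we may define $\nu^k$ by $\nu^k_t=\lim_{s\downarrow t}\sigma_{k,s}$. We have $\sigma_{k,t}=\sigma_{k+1,t}\wedge k\sigma$. Truncating the densities decreases both their values and their increments in $t$, so $\nu^k\leq\nu^{k+1}$.

Part (a) follows from $\nu_t^k\leq\sigma_{k,t'}$ and \eqref{eq:bdry}. In (b), $\sigma'\wedge k\sigma\leq\nu_t^k$ and $P\nu_t^k\preceq U_k(t')\leq\hat U(t')$. Let $k\to\infty$ and use Lemma \ref{lem:order}(iv).
\end{proof}

\subsection{Approximation by moderate solutions}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(i)}]
Let $u$ be a solution with initial trace $\mu$. For rational $a\in(0,T)$, let $V^a$ be given by Lemma \ref{lem:sandwich}. By Theorem \ref{thm:elliptic}(iii), $V^a=\lim_iV_{\sigma_{a,i}}$. Let $\sigma$ be a reference measure for all the $\sigma_{a,i}$, and put $h=P\sigma$.

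Apply Lemma \ref{lem:build} with $f_t=U(t)$. By (a) and Theorem \ref{thm:comparison}, $\hat U\leq U$. We prove the reverse inequality, first up to a constant.

We have $\theta(t-a)V_{\sigma_{a,i}}\leq U(t)$, so $\theta(t-a)\sigma_{a,i}\in\cN(U(t))$. By (b), $\theta(t-a)V_{\sigma_{a,i}}\preceq\hat U(t')$ for $a<t<t'$. Theorem \ref{thm:comparison} and the limit $i\to\infty$ give
\[
\theta(t-a)V^a\leq\hat U(t).
\]
Also $U^\mu\leq\hat U$, by monotonicity in the data. Fix a small $\delta>0$. Given $t\leq T-\delta$, choose a rational $a\in(t,t+\delta/2)$. Then $U(t)\leq U^\mu(a)+e^TV^a$, and hence
\begin{equation}\label{eq:comparable}
\kappa\,U(t)\leq\hat U(t+\delta),\qquad\kappa:=\Big(1+\frac{e^T}{\theta(\delta/2)}\Big)^{-1}.
\end{equation}

To remove $\kappa$, consider on $[0,T-\delta]$
\[
X(t)=\frac{\kappa U(t)+U_k(t+\delta)}{1+\kappa},\qquad Y(t)=\hat U(t+\delta).
\]
Here $X$ is a $\mu$-subsolution, $Y$ is a $\mu$-supersolution, and $X(0)\leq Y(0)$. We claim that $X(t)\preceq Y(t)$ for $0<t<T-\delta$. Let $l=k/\kappa^2$. On $\{U(t)\leq lh\}$, the inequality $U_k\leq\hat U$ gives
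\[
(1+\kappa)(X-Y)(t)\leq\kappa\big(\min\{U(t),lh\}-Y(t)\big).
\]
On $\{U(t)>lh\}$, we use \eqref{eq:comparable} twice, together with $U_k\leq G\mu^k+kh$:
\[
(1+\kappa)(X-Y)(t)\leq U_k(t+\delta)-\kappa Y(t)\leq U_k(t+\delta)-\kappa^2lh\leq G\mu^k .
\]
Now $G\mu^k\preceq0$. Moreover, Lemma \ref{lem:fatou} with $t'=t+\delta/2$, followed by (b), gives $\min\{U(t),lh\}\preceq Y(t)$. The claim follows.

By Theorem \ref{thm:comparison},
\[
\kappa U(t)+U_k(t+\delta)\leq(1+\kappa)\hat U(t+\delta).
\]
Letting $k\to\infty$ gives $U(t)\leq\hat U(t+\delta)$. Letting $\delta\to0$ gives $U=\hat U$, and so $u=\hat u$.
\end{proof}

\subsection{Classification}
We use the following remark twice. It follows by letting $l\to\infty$ in the convex combination $(1-\frac1l)(\sigma-\sigma')+\frac1l(l\sigma')$. If $\sigma'\leq\sigma$, then
\begin{equation}\label{eq:saturate}
\sigma-\sigma'\in\cN(f)\ \text{ and }\ l\sigma'\in\cN(f)\text{ for all }l\quad\Longrightarrow\quad\sigma\in\cN(f).
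\end{equation}

\begin{lem}\label{lem:recover}
For every solution $u$ and $0<s<t<t'<T$,
\[
\cN(U(s))\subset\cN(V_t[u])\subset\cN(U(t')).
\]
\end{lem}

\begin{proof}
The first inclusion follows from \eqref{eq:NV}. Write $V=V_t[u]=\lim V_{\sigma_k}$, where $\sigma_k\in\cN(U(t))$ is nondecreasing. Theorem \ref{thm:comparison}, applied to $\theta(\cdot-t)V_{\sigma_k}$ and $U$, gives $\theta(t'-t)V\leq U(t')$.

Let $\sigma\in\cN(V)$ and $\sigma'=\lim_k(\sigma-\sigma_k)_+$. Then $\sigma-\sigma'=\lim_k\sigma\wedge\sigma_k\in\cN(U(t))$. Also $\sigma_k+\sigma'\leq\sigma_k\vee\sigma\in\cN(V)$. For $l\geq1$, the function
\[
X=\big(1-\tfrac1l\big)V_{\sigma_k}+\tfrac1lV_{l\sigma'}
\]
satisfies $\Delta X\geq X^p$ and $X\leq P[\sigma_k+\sigma']\preceq V$. So $X\leq V$, and letting $k\to\infty$ gives $V_{l\sigma'}\leq V$. Therefore all multiples of $\sigma'$ lie in $\cN(U(t'))$, and \eqref{eq:saturate} applies.
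\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(ii)}]
Initial traces are diffuse by Lemma \ref{lem:interior}, and a diffuse Radon measure $\mu$ is the initial trace of $u^\mu$. By Theorem \ref{thm:comparison}, any solution with initial trace $\mu$ satisfies $U\geq U^\mu$. Hence $V_t[u]\geq V_t[u^\mu]$.

\emph{Injectivity.} Let $u$ and $\tilde u$ have the same initial and lateral traces. Write $u=\lim u[\mu^k,\nu^k]$ as in (i). By \eqref{eq:bdry} and Lemma \ref{lem:recover}, $\nu_t^k\in\cN(\tilde U(t'))$ for $t<t'$. Theorem \ref{thm:comparison} gives $U_k\leq\tilde U$, so $U\leq\tilde U$. By symmetry, $u=\tilde u$.

\emph{Surjectivity.} Let $(V_t)$ be a family as in the statement. For rational $a$, write $V_a=\lim_iV_{\sigma_{a,i}}$, and let $\sigma$ be a reference measure for all the $\sigma_{a,i}$. Let $\hat u$ be given by Lemma \ref{lem:build} with $f_t=V_t$. By (b), $V_t[\hat u]\geq V_a$ for rational $a<t$. By left-continuity, $V_t[\hat u]\geq V_t$.

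For the reverse inequality, let $a<b<t$ and $\sigma_0\in\cN(\hat U(a))$. We must show that $\sigma_0\in\cN(V_t)$. Put $\sigma'=\lim_k(\sigma_0-\nu_b^k)_+$. By (a), $\sigma_0-\sigma'\in\cN(V_t)$. In view of \eqref{eq:saturate}, it remains to treat the multiples of $\sigma'$.

For $l\geq1$, the function
\[
X(s)=\big(1-\tfrac1l\big)U_k(s)+\tfrac1l\,\theta(s-a)V_{l\sigma'}
\]
is a $\mu$-subsolution on $[a,b]$, with $X(a)\leq\hat U(a)$. For $a<s<s''<s'<b$,
\[
X(s)\preceq P[\nu^k_{s''}+\sigma']\leq P[\nu_{s''}^k\vee\sigma_0]\preceq\hat U(s').
\]
So $X\leq\hat U$, and letting $k\to\infty$ gives $\theta(b-a)V_{l\sigma'}\leq\hat U(b)$. On the other hand, (a) and Theorem \ref{thm:comparison} give $U_k(s)\leq U^\mu(s)+e^sV_t$ on $[0,b]$. Thus
\[
\theta(b-a)V_{l\sigma'}\leq U^\mu(b)+e^TV_t\quad\text{for all }l .
\]
Let $\sigma''\leq\sigma'$ with $h=P\sigma''\in L^p_{\Phi_1}$. For every $l$ we have $lh\preceq U^\mu(b)+e^TV_t$, and therefore
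\[
lh\preceq\min\{U^\mu(b),lh\}+e^TV_t\preceq V_t[u^\mu]+e^TV_t\leq(1+e^T)V_t .
\]
The middle step is Lemma \ref{lem:fatou} for $u^\mu$. Hence all multiples of $\sigma''$ lie in $\cN(V_t)$. By Theorem \ref{thm:elliptic}(ii) we may let $\sigma''\uparrow\sigma'$, which finishes the proof.
\end{proof}

\section{The Brezis--Turner Range}\label{sec:BT}

We first localize the weighted mass at boundary points. This step is valid for every $p>1$.

\begin{lem}\label{lem:local}
Let $u=\lim u_k$, where $u_k=u[\mu^k,\nu^k]$, the $\mu^k$ increase to a Radon measure $\mu$, and the $\nu^k$ increase to a Borel measure $\bar\nu$ on $\Sigma$. Define on $\overline\Omega$
\[
\Lambda_t=\Phi_1\mu+|\nabla\Phi_1|\bar\nu_t .
\]
For $(y,t)\in\Sigma$, we have $t<\tau(y)$ if and only if $\Lambda_{t'}(B_r(y))<\infty$ for some $t'>t$ and $r>0$. Moreover, \eqref{eq:weak} holds with $\nu=\bar\nu|_{\cR_\tau}$.
\end{lem}

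\begin{proof}
By \eqref{eq:rep}, for smooth $\zeta$ vanishing on $\partial\Omega$ and a.e.\ $s$,
\begin{equation}\label{eq:test}
\int_\Omega u_k^p(s)\zeta-\int_\Omega U_k(s)\Delta\zeta=\int_\Omega\zeta\ud\mu^k+\int_{\partial\Omega}\partial_{\mathbf n}\zeta\ud\nu^k_s .
\end{equation}
Take a cutoff $0\leq\eta\leq1$ that is supported in $B_r(y)$, equals $1$ near $y$, and satisfies $\partial_{\mathbf n}\eta=0$ on $\partial\Omega$. Then $|\nabla\eta\cdot\nabla\Phi_1|\leq C\Phi_1$. So for an integer $K\geq2p'$, the function $\zeta=\eta^K\Phi_1$ satisfies $|\Delta\zeta|\leq C\eta^{K/p}\Phi_1$. Put $m_k=\int u_k^p\zeta$ and $\Lambda^k_s=\Phi_1\mu^k+|\nabla\Phi_1|\nu^k_s$. H\"older's inequality gives
\[
\Big|m_k(s)-\int\eta^K\ud\Lambda^k_s\Big|\leq C\int_0^sm_k^{1/p}.
\]
Each $m_k$ is bounded, and $1/p<1$. Hence the $m_k$ are uniformly bounded on $(0,t')$ if and only if $\int\eta^K\ud\Lambda_s$ is bounded for $s<t'$. This proves the equivalence.

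When these bounds hold, take $\zeta=\eta^K\,G\mathbf 1$ in \eqref{eq:test}. Now $-\Delta\zeta\geq\eta^K-C\eta^{K/p}\Phi_1$, so $\int U_k(s)\eta^K$ is uniformly bounded for $s<t'$. Thus $u$ and $u^p\Phi_1$ are integrable near each point of $\cR_\tau$.

Taking $\zeta=-\partial_t\varphi(\cdot,s)$ in \eqref{eq:test} and integrating in $s$ gives \eqref{eq:weak} for $u_k$. We conclude by dominated convergence.
\end{proof}

The measure $\nu$ in \eqref{eq:weak} is unique, since $\partial_{\mathbf n}\varphi$ can be any test function on $\cR_\tau$. By Theorem \ref{thm:main}(i) and Lemma \ref{lem:local}, every solution therefore has a well-defined triple in $\mathfrak T$.

\begin{proof}[Proof of Theorem \ref{thm:BT} for $p<\pbt$]
In this range $2p'>n$, so all measures on $\Omega$ and on $\partial\Omega$ are diffuse.

\emph{Existence.} Given $(\mu,\tau,\nu)\in\mathfrak T$, obtain $\bar\nu$ from $\nu$ by adding an infinite mass at each point of a countable dense subset of $\Sigma\setminus\cR_\tau$. Then $(\mu,\bar\nu)$ is an increasing limit of finite pairs. Let $u$ be the limit of the corresponding solutions.

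If $t<\tau(y)$, then $(\overline{B_r(y)}\cap\partial\Omega)\times[0,t']\subset\cR_\tau$ for some $t'>t$ and all small $r$. So $\Lambda_{t'}$ is finite near $y$. If $t\geq\tau(y)$, every set of this form contains one of the added masses. By Lemma \ref{lem:local}, $u$ has the given triple.

\emph{Uniqueness.} Let $u$ be a solution, written as in Lemma \ref{lem:local}. By \eqref{eq:bdry} and Lemma \ref{lem:order}(iv),
\begin{equation}\label{eq:below}
\text{every finite measure }\sigma\leq\bar\nu_t\text{ lies in }\cN(U(t'))\text{ for }t'>t .
\end{equation}
We claim that the same conclusion holds for every finite measure $\sigma$ on the compact set $S_t=\{\tau\leq t\}$.

Take $t<s<a<t'$. By Lemma \ref{lem:local}, $\Lambda_s$ is infinite on every neighborhood of every point of $S_t$. Approximate $|\nabla\Phi_1|\sigma$ by finite sums of point masses on $S_t$. Replace each point mass by a portion of $\Lambda_s$ of equal mass, taking these portions in small disjoint balls. We obtain finite measures $\mu_i\leq\mu$ and $\sigma_i\leq\bar\nu_s$ with
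\[
\Phi_1\mu_i+|\nabla\Phi_1|\sigma_i\rightharpoonup|\nabla\Phi_1|\sigma\quad\text{on }\overline\Omega .
\]
By Lemma \ref{lem:lift}, $H_i=G\mu_i+P\sigma_i\to P\sigma$ in $L^p_{\Phi_1}$. By \eqref{eq:below} and Corollary \ref{cor:lower}, $U(t')\geq H_i-(t'-a)^{-p}G[H_i^p]$. Hence
\[
U(t')\geq P\sigma-(t'-a)^{-p}G[(P\sigma)^p],
\]
which proves the claim.

Now let $\tilde u=\lim u[\tilde\mu^k,\tilde\nu^k]$ have the same triple as $u$. The restriction of $\tilde\nu^k_t$ to $S_t$ lies in $\cN(U(t'))$, by the claim. Its restriction to $\{\tau>t\}$ is at most $\bar\nu_t$ by Lemma \ref{lem:local}, so it lies there by \eqref{eq:below}. The supremum of the two restrictions is $\tilde\nu_t^k$. Thus $P\tilde\nu_t^k\preceq U(t')$ for all $t<t'$. Theorem \ref{thm:comparison} gives $\tilde U\leq U$, and equality follows by symmetry.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:DK}]
Let $u$ be continuous on $\overline\Omega\times(0,T)$ and vanish on the lateral boundary. On compact time intervals it is moderate, with zero lateral measure. By \eqref{eq:mass}, the function $m=\int u^p\Phi_1$ satisfies $|m'|\leq Cm^{1/p}$. So $u$ is moderate on $(0,T)$, and $\nu_t$ does not depend on $t$. This means that $\nu=\sigma\otimes\delta_0$.

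Conversely, let $p<\pbt$ and $u=u[\mu,\sigma\otimes\delta_0]$. For a.e.\ $s$, the shifted solution $u(\cdot,s+\cdot)$ has data $(u^p(s)\ud x,0)$. By Lemma \ref{lem:trace} and \eqref{eq:contraction}, it is the increasing limit of the bounded solutions with initial values $\min\{u(s),j\}$. By \cite[Theorem 1.1]{CJWX}, it is bounded after any positive time. It is then a bounded weak solution, and so it is continuous up to the lateral boundary, where it vanishes \cite{DKV91}.

The remaining assertions follow from Theorems \ref{thm:moderate} and \ref{thm:elliptic}(ii).
\end{proof}

\subsection{Counterexamples}
We complete the proof of Theorem \ref{thm:BT}. Let $p\geq\pbt$.

The triple with $\mu=0$, $\tau\equiv T$ and $\nu=\delta_y\otimes\delta_0$ belongs to $\mathfrak T$. A solution with this triple would be moderate on $(0,T/2)$, with a lateral measure that is not diffuse. This contradicts Theorem \ref{thm:moderate}, so the map is not surjective.

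For injectivity we adapt Le Gall's example of nonuniqueness for \eqref{eq:E}. Let $\sigma_{y,r}$ be the normalized surface measure on $\partial\Omega\cap B_r(y)$. Any locally uniform limit $V$ of $V_{\sigma_{y,r}}$ as $r\to0$ satisfies $V+G[V^p]\leq P\delta_y$, by Fatou's lemma. So $V=V_\sigma$ for a diffuse measure $\sigma\leq\delta_y$, which forces $V=0$. Since $V_{\sigma_{y,r}}\leq P\sigma_{y,r}\to P\delta_y$ in $L^1(\Omega)$, we get $V_{\sigma_{y,r}}\to0$ in $L^1(\Omega)$.

Fix a dense sequence $(y_i)$ in $\partial\Omega$ and $\varepsilon>0$. Choose $r_i\to0$ so that $\sigma_i=\sigma_{y_i,r_i}$ satisfies $\|V_{\sigma_i}\|_{L^1}\leq2^{-i}\varepsilon$, and set
\[
u_\varepsilon=\lim_{k\to\infty}u\big[0,(\sigma_1+\dots+\sigma_k)\otimes\delta_0\big].
\]
The measure $\sum_i\sigma_i$ is infinite on every nonempty open subset of $\partial\Omega$. By Lemma \ref{lem:local}, each $u_\varepsilon$ has $\mu=0$, $\tau\equiv0$ and $\cR_\tau=\emptyset$. On the other hand, Theorem \ref{thm:comparison} gives $U_\varepsilon\leq e^T\sum_iV_{\sigma_i}$. Therefore
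\[
0<\|u_\varepsilon\|_{L^1(Q)}\leq e^T\varepsilon ,
\]
and infinitely many solutions share the same triple. \qed

\end{document}
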